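\documentclass[reqno,12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Fermat equation over almost all fields]
{The Fermat equation over almost all\\ cubic and quintic fields}
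\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The asymptotic Fermat's Last Theorem is shown to hold over $100\%$ of totally
real cubic fields and $100\%$ of totally real quintic fields, when these are
ordered by discriminant. A version with a power saving is obtained for cyclic
cubic fields, and also in every degree coprime to $6$ if the fields are ordered
by a defining polynomial. The proofs combine a criterion of Freitas and Siksek
with an auxiliary polynomial that controls the $S$-unit equation in many fields
at once.
\end{abstract}

\subjclass[2020]{11D41 (11D61, 11J25, 11R16, 11R45)}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a totally real number field with discriminant $D_K$. The
\emph{asymptotic Fermat's Last Theorem} over $K$, or asymptotic FLT, asserts that
the equation
$$
a^p+b^p+c^p=0
$$
has no solution with $a,b,c\in K^\times$, provided that the prime $p$ is large
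enough in terms of $K$. This is expected to be true for every totally real field,
and it would follow from the $abc$ conjecture over $K$. Our goal is to prove it
for a typical field of given degree. Thus we shall study the counting function
$$
N_n(X)=\#\left\{K \text{ totally real}:
\begin{array}{l}
[K:\QQ]=n,~D_K<X\\
\text{asymptotic FLT fails over $K$}
\end{array}
\right\},
$$
in which fields are counted up to isomorphism. For $n\in\{3,5\}$, the number of
totally real fields of degree $n$ with $D_K<X$ is asymptotic to a positive
multiple of $X$, by work of Davenport--Heilbronn \cite{DH} and Bhargava
\cite{B5}. The following result therefore shows that asymptotic FLT holds for
$100\%$ of them.

\begin{theorem}\label{t:main}
We have $N_3(X)=o(X)$ and $N_5(X)=o(X)$.
\end{theorem}

Statistical results of this kind begin with Freitas and Siksek \cite{FS}, who
proved asymptotic FLT over $\QQ(\sqrt d)$ for five-sixths of the square-free
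integers $d\geq 2$. This proportion has very recently been raised to $1$ in
\cite{quad}. For cubic fields, Freitas, Kraus and Siksek \cite[Cor.~1.6]{FKS1}
obtained a positive proportion. They also found purely local criteria
\cite{FKS2}, such as that $2$ is totally ramified and $3$ splits completely in a
field of odd degree. We are not aware of a density one result in any degree
greater than $2$.

In general degree one can order the fields by a defining polynomial. Call a
totally real field \emph{admissible} if some prime above $2$ has residue degree
$1$, or if the field has odd degree and some prime above $2$ has ramification
index coprime to $3$. Every totally real field of degree $n$ is admissible when
$n=3$ or $\gcd(n,6)=1$.

\begin{theorem}\label{t:poly}
Let $n\geq 3$. There exists $\delta>0$ such that only $O(B^{n+1-\delta})$
irreducible polynomials $g\in\ZZ[Y]$ of degree $n$, with coefficients in
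$[-B,B]$, define an admissible field over which asymptotic FLT fails.
\end{theorem}

For every $n$ a positive proportion of polynomials define admissible fields, as
one sees by considering those with $n$ real roots and a simple root modulo $2$.
Our argument also applies to families that are too thin to be visible in
Theorem~\ref{t:main}. For example, the number of cyclic cubic fields with $D_K<X$
has order $X^{1/2}$ by work of Cohn \cite{Cohn}, and we shall prove the following
bound.

\begin{theorem}\label{t:cyclic}
There exists $\delta>0$ such that asymptotic FLT holds over all but
$O(X^{1/2-\delta})$ of the cyclic cubic fields with $D_K<X$.
\end{theorem}

The modular method enters only through a criterion from \cite{FS}, which reduces
the problem to an $S$-unit equation. Let $S$ be a finite set of primes and put
$\ZZ_S=\ZZ[1/p:p\in S]$. An algebraic number $\lambda$ is
\emph{$S$-exceptional} if $\lambda$ and $1-\lambda$ are both units in the
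integral closure of $\ZZ_S$. We call a number field $S$-exceptional if it is
generated over $\QQ$ by such a number. We need to know that
$\{2\}$-exceptional fields are rare, a question that was raised in
\cite[\S1.2]{FS} and answered there for quadratic fields. In that case $\lambda$
is determined up to conjugacy by the norms of $\lambda$ and $1-\lambda$. For
cubic fields and $S=\emptyset$ there are finitely many one-parameter families of
$\lambda$, and these were handled by Khawaja and Siksek \cite[Thm.~7]{KS}. Once
$2$ is inverted there are infinitely many such families, and in degree $n$ each
of them has $n-2$ parameters.

We shall parametrise the fields, rather than the solutions. Let $f\in\ZZ[T,Y]$ be
monic of degree $n\geq 2$ in $Y$. We say that $f$ is \emph{rigid} if it is
irreducible, and if every unit in the integral closure of $\QQ[T]$ in
$\QQ(T)[Y]/(f)$ is algebraic over $\QQ$ of degree less than $n$. This property is
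unaffected by invertible affine changes of the variable $T$. It excludes families
which carry a solution to the unit equation identically in $T$. All three
theorems will be deduced from the following estimate, in which $|\cdot|$ is the
sup norm.

\begin{theorem}\label{t:family}
Let $F\in\ZZ[x_1,\dots,x_r,Y]$ be monic of degree $n\geq 2$ in $Y$, let
$\be\in\ZZ^r$ and let $S$ be a finite set of primes. Put
$$
E(B)=\#\left\{\x\in\ZZ^r:
\begin{array}{l}
|\x|\leq B,~F(\x+T\be,Y) \text{ is rigid}\\
\QQ[Y]/(F(\x,Y)) \text{ is an $S$-exceptional field}
\end{array}
\right\}.
$$
Then there exists $\delta>0$ such that $E(B)\ll B^{r-\delta}$. Both $\delta$ and
the implied constant depend at most on $F$, $\be$ and $S$.
\end{theorem}

In Section~\ref{s:prog} we restrict $\x$ to a short arithmetic progression, along
which the roots of $F$ are given by rapidly convergent power series at each place
in $S\cup\{\infty\}$. In Section~\ref{s:aux} this is used to build one auxiliary
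polynomial for all the solutions of a given size and type, even though they lie
in different fields. The solutions are counted in Section~\ref{s:count}, and we
return to the Fermat equation in Section~\ref{s:fermat}.

Several of the ingredients are classical. The division into types goes back to
Mahler, the Wronskian argument to Thue and Siegel, and the use of expansions of
algebraic functions at several places is familiar from Bombieri's work on
$G$-functions \cite{Bo}. Auxiliary polynomials attached to short intervals are
the basis of Heath-Brown's approximate determinant method \cite{HB}, which was
applied to Pell's equation by Reuss \cite{Reuss}. The closest precedent is the
recent work of Diao \cite{Diao}, who shows that almost all Pell equations have no
non-trivial solution of polynomial size. In our problem one has to exclude
solutions as large as $\exp(B^{O(1)})$. This is done by making the auxiliary
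polynomial vanish to high order in the direction of the progression.

\section{Short progressions}\label{s:prog}

Until the end of Section~\ref{s:count} we fix $F,\be$ and $S$ as in
Theorem~\ref{t:family}. Implied constants may depend on these data, and $B$ is
always assumed to be sufficiently large. Put $\Sigma=S\cup\{\infty\}$ and
$s=\#\Sigma$, and let
$$
R=B^{1/(10s)},\qquad L=\lfloor R^{1/(400n)}\rfloor,\qquad
q=\prod_{p\in S}p^{k_p},
$$
where the integers $k_p$ are defined by $R^3\leq p^{k_p}<pR^3$. In particular
\begin{equation}\label{eq:q}
qL\leq qR\ll R^{3s}=B^{3/10}.
\end{equation}
Let $D(\x)$ be the discriminant of $F(\x,Y)$. We may suppose that $D$ is not the
zero polynomial, since otherwise $E(B)=0$. Let $d$ be its total degree. A vector
$\ba\in\ZZ^r$ with $|\ba|\leq 2B$ is said to be \emph{good} if
$$
|D(\ba)|\geq B^{d-1/2}\quad\text{and}\quad
|D(\ba)|_p\geq R^{-1}\text{ for all $p\in S$},
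$$
and \emph{bad} otherwise. There are no bad vectors when $d=0$.

\begin{lemma}\label{l:bad}
If $d\geq 1$, then there are $O(B^rR^{-1/d})$ bad vectors.
\end{lemma}

\begin{proof}
Fix $\bu\in\ZZ^r$ at which the leading form of $D$ does not vanish. The integer
vectors with $|\ba|\leq 2B$ are covered by $O(B^{r-1})$ progressions
$\ba_0+k\bu$, with $0\leq k\leq 4B$. On each of these, $D$ is a polynomial of
degree $d$ in $k$ whose leading coefficient is independent of $\ba_0$. If the
first condition fails, then $k$ lies within $O(B^{1-1/(2d)})$ of a complex root.
If the second fails at $p$, then $k$ lies within $O(R^{-1/d})$ of a root in
$\overline\QQ_p$. This confines $k$ to at most $d$ residue classes to a modulus
$\gg R^{1/d}$. Since $R\leq B^{1/2}$, there are $O(BR^{-1/d})$ values of $k$ in
either case.
\end{proof}

Given a good vector $\ba$, we write
$$
f(T,Y)=F(\ba+qT\be,Y),\qquad K_t=\QQ[Y]/(f(t,Y)).
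$$
The polynomial $f$ has degree $O(1)$ and coefficients of size $B^{O(1)}$. The
bulk of our work goes into the following result.

\begin{lemma}\label{l:prog}
Suppose that $\ba$ is good and that $f$ is rigid. Then there are $O(L^{3/4})$
integers $t\in[1,L]$ for which $K_t$ is an $S$-exceptional field.
\end{lemma}

To see that this suffices, let $\x$ be counted by $E(B)$ and let $1\leq t\leq L$.
Then $\ba=\x-qt\be$ satisfies $|\ba|\leq 2B$ by \eqref{eq:q}, and the associated
polynomial $f=F(\x+q(T-t)\be,Y)$ is rigid. Sorting the pairs $(\x,t)$ according
to $\ba$, we obtain
$$
L\,E(B)\ll B^rL^{3/4}+L\,\#\{\ba\text{ bad}\}.
$$
Hence Theorem~\ref{t:family} is a consequence of Lemmas~\ref{l:bad}
and~\ref{l:prog}.

From now on we fix a good vector $\ba$ for which $f$ is rigid. We begin with an
explicit form of Eisenstein's theorem.

\begin{lemma}\label{l:eis}
Let $g\in\ZZ[U,Y]$ be monic in $Y$, suppose that $g(0,Y)$ has discriminant
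$\Delta\neq 0$, and let $y_0$ be one of its roots. Let $y(U)$ be the unique power
series with $y(0)=y_0$ and $g(U,y(U))=0$. Then $y(\Delta^2U)\in\ZZ[y_0][[U]]$.
\end{lemma}

\begin{proof}
The integer $\Delta$ lies in the ideal of $\ZZ[Y]$ generated by $g(0,Y)$ and
$g_Y(0,Y)$, so that $\gamma=\Delta/g_Y(0,y_0)$ belongs to $\ZZ[y_0]$. By Taylor's
formula,
$$
g(\Delta^2U,y_0+\Delta V)=\Delta g_Y(0,y_0)V+\Delta^2G(U,V),
$$
with $G$ in the ideal $(U,V^2)$ of $\ZZ[y_0][U,V]$. We therefore have to solve
$V=-\gamma G(U,V)$, and iteration produces a solution in $U\ZZ[y_0][[U]]$.
\end{proof}

Let $W$ be the set of pairs $w$ consisting of a place $v\in\Sigma$ and a monic
irreducible factor of $f(0,Y)$ over $\QQ_v$. We write $w\mid v$. Let $E_w$ be the
extension of $\QQ_v$ generated by a root of this factor, let $n_w$ be its degree,
and let $|\cdot|_w$ extend the usual absolute value of $\QQ_v$. Thus
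$\sum_{w\mid v}n_w=n$ and $\sum_{w\in W}n_w=ns$. The chosen root is the constant
term of a unique series $y_w\in E_w[[T]]$ with $f(T,y_w)=0$. Finally, let
$\theta_t$ be the class of $Y$ in $K_t$.

\begin{lemma}\label{l:branch}
There is a constant $C_0>0$ such that, for all $w\in W$, $j\geq 0$ and
$0\leq l<n$, the coefficient of $T^j$ in $y_w^l$ has absolute value at most
$B^{C_0}R^{-j}$. Moreover, if $1\leq t\leq L$ and $K_t$ is a field, then the maps
$\theta_t\mapsto y_w(t)$ induce an isomorphism
$K_t\otimes\QQ_v\cong\prod_{w\mid v}E_w$, for each $v\in\Sigma$.
\end{lemma}

\begin{proof}
If $w\mid p$, we apply Lemma~\ref{l:eis} to $F(\ba+U\be,Y)$ and substitute
$U=qT$. The bound follows since $|q/D(\ba)^2|_p\leq R^{-1}$. If $w\mid\infty$, we
note from \eqref{eq:q} that
$$
D(\ba+qz\be)-D(\ba)\ll qRB^{d-1}\ll B^{d-7/10},
$$
for complex $z$ with $|z|\leq R$. Hence $f(z,Y)$ is separable on this disc. Its
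roots are therefore holomorphic there and of size $B^{O(1)}$, and the bound is
Cauchy's estimate.

For given $v$, the conjugates of the series $y_w$ with $w\mid v$ are the $n$
distinct roots of $f$ in $\overline\QQ_v[[T]]$. They converge at $t$, where their
values are the $n$ roots of the separable polynomial $f(t,Y)$. This gives the
final claim.
\end{proof}

Thus the places of all the fields $K_t$ above $\Sigma$ are indexed by the same
set $W$. Let $h$ denote the absolute logarithmic Weil height. If
$\xi\in K_t^\times$ is integral over $\ZZ_S$, then
\begin{equation}\label{eq:height}
\sum_{w\in W}n_w\log^+|\xi|_w=nh(\xi)
\quad\text{and}\quad
\sum_{w\in W}n_w\log|\xi|_w\geq 0,
\end{equation}
the inequality being a consequence of the product formula.

\section{The auxiliary polynomial}\label{s:aux}

By a \emph{solution} we shall mean a pair $(t,\lambda)$, where $t\in[1,L]$ is an
integer, $K_t$ is a field, and $\lambda$ is an $S$-exceptional generator of
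$K_t$. It has \emph{size} $H$ if $0.99H<h(\lambda)\leq H$.

Given a solution of size $H$ and $w\in W$, consider the three numbers
\begin{equation}\label{eq:three}
-\log|\lambda|_w,\qquad -\log|1-\lambda|_w,\qquad \log|\lambda|_w,
\end{equation}
which we label by $0$, $1$ and $\infty$, respectively. The largest is
non-negative. Let $a_w\in\{0,1,\infty\}$ be its label, with ties broken
arbitrarily, and let $m_w$ be its value rounded down to a multiple of $H/(100s)$.
We refer to $(a_w,m_w)_{w\in W}$ as the \emph{type} of the solution, and we put
$$
\mu=\frac1n\sum_{w\in W}n_wm_w.
$$

\begin{lemma}\label{l:type}
Suppose that $H$ is sufficiently large in terms of $n$ and $s$. Then every
solution of size $H$ satisfies $\mu\geq 2.9H$ and $0\leq m_w\leq 2nH$ for all
$w\in W$. In particular, these solutions have $O(1)$ different types.
\end{lemma}

\begin{proof}
Each of $\lambda^{-1}$, $(1-\lambda)^{-1}$ and $\lambda$ is integral over
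$\ZZ_S$, with height differing from $h(\lambda)$ by at most $\log 2$. Hence
\eqref{eq:height} gives $m_w\leq n(H+\log 2)$. For each $w$, at most one of the
numbers \eqref{eq:three} exceeds $\log 2$. On adding the three instances of
\eqref{eq:height}, it follows that
$$
\mu\geq 3\bigl(h(\lambda)-\log 2\bigr)-2s\log 2-\frac{H}{100}\geq 2.96H-O(1),
$$
which is enough.
\end{proof}

Let $\cK=\QQ(T)[Y]/(f)$ and let $\theta\in\cK$ be the class of $Y$. Whenever
$K_t$ is a field, there is a unique embedding
$$
\iota_t:\cK\to K_t((U))
$$
that sends $T$ to $t+U$, and $\theta$ to a power series with constant term
$\theta_t$. It carries the derivation $d/dT$ to $d/dU$. For $P\in\cK[Z]$ we write
$\iota_tP$ for the result of applying $\iota_t$ to the coefficients. We can now
state the key lemma.

\begin{lemma}\label{l:aux}
There is a constant $C_1\geq 1$ with the following property. Let $b$ be a
positive integer, let $B$ be sufficiently large in terms of $b$, and suppose that
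$bH\geq C_1\log B$. Put
$$
J=\left\lfloor\frac{bH}{C_1\log B}\right\rfloor.
$$
Then, for each type of solutions of size $H$, there is a non-zero polynomial
\begin{equation}\label{eq:P}
P(Z)=\sum_{0\leq k\leq b}\ \sum_{0\leq j<M}\ \sum_{0\leq l<n}
p_{k,j,l}T^j\theta^lZ^k,\qquad p_{k,j,l}\in\ZZ,
\end{equation}
such that $U^J$ divides $(\iota_tP)(\lambda)$ for every solution $(t,\lambda)$ of
this size and type. We have $M\ll bH/\log B$ and $|p_{k,j,l}|\leq\exp(O(bH))$.
Neither $C_1$ nor the implied constants depend on $b$.
\end{lemma}

\begin{proof}
Since $H\geq(\log B)/b$, Lemma~\ref{l:type} is available. Let
$$
M_0=\left\lceil\frac{2nbH}{\log R}\right\rceil,\qquad M=10M_0,\qquad M'=11M_0.
$$
We have $M_0\leq 3nbH/\log R$, since $bH\geq\log R$. Moreover
$L+1\leq R^{1/(330n)}$ for large $B$. Hence
\begin{equation}\label{eq:param}
R^{M_0}\geq e^{bm_w}\text{ for all $w\in W$},\qquad (L+1)^{M'}\leq e^{bH/10}.
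\end{equation}

For $0\leq k\leq b$, let $\phi_{w,k}$ be $Z^k$, $(1-Z)^k$ or $Z^{b-k}$, according
as $a_w$ is $0$, $1$ or $\infty$. For each $w$ these form a $\ZZ$-basis of the
integer polynomials of degree at most $b$, and every solution of the given type
satisfies
\begin{equation}\label{eq:phi}
|\phi_{w,k}(\lambda)|_w\leq e^{-km_w}\max\{1,|\lambda|_w\}^b.
\end{equation}
Let $A$ be a positive integer. Put $A_w=A$ if $w\mid\infty$, and $A_w=1$
otherwise. Given $P$ as in \eqref{eq:P}, with $|p_{k,j,l}|\leq A$, we write
$$
P=\sum_{k=0}^bP_{w,k}(T,\theta)\phi_{w,k}(Z),\qquad
P_{w,k}(T,y_w(T))=\sum_{j\geq 0}c_{w,k,j}T^j.
$$
Here $P_{w,k}$ has degree less than $M$ in $T$ and less than $n$ in $\theta$, and
its coefficients are integers of modulus at most $2^{b+1}A$. The numbers
$c_{w,k,j}\in E_w$ are linear in $P$. Provided that $B\geq 2^{b+2}n$,
Lemma~\ref{l:branch} yields
\begin{equation}\label{eq:trivial}
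|c_{w,k,j}|_w\leq A_wB^{C_0+1}R^{-\max\{0,j-M\}}.
\end{equation}

We proceed to apply the box principle. There is a constant $\kappa\geq 1$,
depending only on $n$ and $S$, such that for any $\rho\geq 1$ a disc of radius
$\sigma$ in $E_w$ is a union of at most $(\kappa\rho)^{n_w}$ sets of diameter at
most $\sigma/\rho$. For each $w\in W$, $0\leq k\leq b$ and $0\leq j<M'$, we use
this with $\sigma=A_wB^{C_0+1}$ and $\rho=e^{(b-k)m_w}$, and we record which set
contains $c_{w,k,j}$. This distributes the polynomials with
$0\leq p_{k,j,l}\leq A$ into at most
$$
\prod_{w\in W}\prod_{k=0}^b\bigl(\kappa e^{(b-k)m_w}\bigr)^{n_wM'}
=\bigl(\kappa^se^{b\mu/2}\bigr)^{n(b+1)M'}
$$
classes. There are $(A+1)^{n(b+1)M}$ such polynomials, and so two of them lie in
the same class if we take
$$
A=\left\lfloor\bigl(\kappa^se^{b\mu/2}\bigr)^{11/10}\right\rfloor.
$$
Let $P$ be their difference. It is non-zero, and the bound for its coefficients
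holds since $\mu\leq 2nsH$. We claim that
\begin{equation}\label{eq:small}
|c_{w,k,j}|_w\leq A_wB^{C_0+1}e^{-(b-k)m_w}R^{-\max\{0,j-M'\}},
\end{equation}
for all $j\geq 0$. This is true by construction if $j<M'$, and it follows from
\eqref{eq:param} and \eqref{eq:trivial} if $j\geq M'$.

Now let $(t,\lambda)$ be a solution of the given size and type, and let
$\xi_i\in K_t$ be the coefficient of $U^i$ in $(\iota_tP)(\lambda)$. Under the
embedding $K_t\to E_w$, the series $\iota_t\theta$ becomes $y_w(t+U)$, since both
are roots of $f(t+U,Y)$ with the same constant term. Hence the image of $\xi_i$
in $E_w$ is
$$
\sum_{k=0}^b\phi_{w,k}(\lambda)\sum_{j\geq i}\binom jit^{j-i}c_{w,k,j}.
$$
The number $\binom jit^{j-i}$ is an integer that does not exceed $(L+1)^j$, and
$$
\sum_{j\geq 0}(L+1)^jR^{-\max\{0,j-M'\}}\leq 3(L+1)^{M'}.
$$
It therefore follows from \eqref{eq:param}, \eqref{eq:phi} and \eqref{eq:small}
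that
$$
|\xi_i|_w\leq B^{C_0+2}e^{-bm_w}\max\{1,|\lambda|_w\}^b\times
\begin{cases}
Ae^{bH/10}&\text{if $w\mid\infty$},\\
1&\text{otherwise}.
\end{cases}
$$

Let $\Delta_t$ be the discriminant of $f(t,Y)$, which is a non-zero integer of
size $B^{O(1)}$. Lemma~\ref{l:eis} shows that $\Delta_t^{2i}\xi_i$ is integral
over $\ZZ_S$. If $\xi_i\neq 0$, we may apply \eqref{eq:height} to deduce that
$$
0\leq 2i\log|\Delta_t|+s(C_0+2)\log B-b\mu+bh(\lambda)+\log A+\frac{bH}{10}.
$$
We have $\log A\leq 0.55b\mu+O(1)$, while $h(\lambda)\leq H$ and $\mu\geq 2.9H$.
Thus there is a constant $C_2\geq 1$, independent of $b$, such that
$$
0\leq C_2(i+1)\log B-0.45b\mu+1.1bH\leq C_2(i+1)\log B-0.205bH.
$$
On taking $C_1=5C_2$, we see that this is impossible for $i<J$. Hence
$\xi_0=\dots=\xi_{J-1}=0$, as required.
\end{proof}

\section{Counting solutions}\label{s:count}

In this section we prove Lemma~\ref{l:prog}. The argument depends on whether or
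not $h(\lambda)$ exceeds $2C_1\log B$.

\subsection{Large height}

We shall need one consequence of the theory of linear forms in logarithms. If
$\lambda$ is an $S$-exceptional element of a number field $K$ of degree $n$, then
\begin{equation}\label{eq:baker}
h(\lambda)\ll_{n,S}|D_K|.
\end{equation}
Indeed, the main theorem of Bugeaud and Gy\H{o}ry \cite{BG} gives
$h(\lambda)\ll_{n,S}R_S\log^2(2+R_S)$, where $R_S$ is the $S$-regulator of $K$,
and it is classical that $R_S\ll_{n,S}|D_K|^{1/2}(\log 3|D_K|)^{n-1}$. We use
\eqref{eq:baker} only to limit the number of sizes that have to be considered.

\begin{lemma}\label{l:large}
There are $O(\log B)$ integers $t$ that occur in a solution $(t,\lambda)$ with
$h(\lambda)\geq 2C_1\log B$.
\end{lemma}

\begin{proof}
We have $|D_{K_t}|\leq|\Delta_t|\leq B^{O(1)}$. By \eqref{eq:baker}, the
solutions in question are covered by $O(\log B)$ sizes $H\geq 2C_1\log B$. In
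view of Lemma~\ref{l:type}, it is enough to show that a fixed size and type
account for $O(1)$ values of $t$. We apply Lemma~\ref{l:aux} with $b=1$, which
produces a polynomial $P=P_0+P_1Z$ with $J\geq 2$ and $M\ll J$.

Let $Q\in\ZZ[T,Y]$ have degree $O(M)$ in $T$ and $O(1)$ in $Y$, and suppose that
$Q(T,\theta)\neq 0$. We observe that there are only $O(1)$ values of $t$ for
which
\begin{equation}\label{eq:vanish}
U^{J-1}\mid\iota_tQ(T,\theta).
\end{equation}
This is because $\Res_Y(f,Q)$ is a non-zero polynomial in $T$ of degree $O(M)$,
which vanishes to order at least $J-1\geq J/2$ at any such $t$.

Consider the Wronskian $\Omega=P_0P_1'-P_1P_0'\in\cK$. Since
$\theta'=-f_T/f_Y$, the element $f_Y(T,\theta)\Omega$ has the shape $Q(T,\theta)$
with degrees as above. For a solution $(t,\lambda)$ of our size and type, the
series $G=\iota_tP_0+\lambda\,\iota_tP_1$ is divisible by $U^J$, and so
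$$
\iota_t\Omega=G\,(\iota_tP_1)'-G'\,\iota_tP_1
$$
is divisible by $U^{J-1}$. Hence the observation completes the proof if
$\Omega\neq 0$.

Suppose that $\Omega=0$. If $P_1=0$, then \eqref{eq:vanish} holds for the
non-zero element $P_0$. Otherwise $\beta=P_0/P_1$ has derivative zero and is
algebraic over $\QQ$. It is either zero or a unit in the integral closure of
$\QQ[T]$, and so its degree is less than $n$, by rigidity. Since $\lambda$ has
degree $n$, it follows that $\iota_t\beta+\lambda$ is a non-zero element of
$K_t$. But $G=(\iota_t\beta+\lambda)\iota_tP_1$, whence \eqref{eq:vanish} holds
for $P_1$. In each case there are $O(1)$ values of $t$.
\end{proof}

\subsection{Small height}

Here we appeal to a uniform version of Hilbert's irreducibility theorem, due to
Walkowiak \cite{W}; see also \cite[Thm.~6.1]{CD}. Let $G\in\ZZ[T,Z]$ be
irreducible over $\QQ(T)$, with degree $O(1)$ and coefficients of size
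$B^{O(1)}$. Then
\begin{equation}\label{eq:hit}
\#\{t\in\ZZ\cap[1,L]: G(t,Z)\text{ is reducible over $\QQ$}\}
\ll_\ve L^{1/2}B^\ve,
\end{equation}
for any $\ve>0$.

\begin{lemma}\label{l:curve}
Let $P\in\ZZ[T,Y,Z]$ have degree $O(1)$ and coefficients of size $B^{O(1)}$, and
suppose that $P(T,\theta,Z)\neq 0$. Then there are $O_\ve(L^{1/2}B^\ve)$ integers
$t$ that occur in a solution with $P(t,\theta_t,\lambda)=0$.
\end{lemma}

\begin{proof}
We regard $P$ as an element of $\cK[Z]$, and we write $\Nm$ for the norm from
$\cK$ to $\QQ(T)$. Let $\Pi\in\ZZ[T]$ be the product of $\Disc_Yf$ and the norm
of the leading coefficient of $P$. We discard the $O(1)$ integers $t$ with
$\Pi(t)=0$. The ring $\QQ[T,1/\Pi][\theta]$ is integrally closed, and the leading
coefficient of $P$ is a unit in it. Hence this ring contains the coefficients of
every monic irreducible factor of $P$ over $\cK$. These factors can therefore be
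specialised at $t$, and $\lambda$ is a root of one of the specialisations. It
will suffice to treat a single factor $P_*$, of degree $\nu$ say.

For an integer $k\ll 1$, put $G_k=\Nm P_*(Z-k\theta)$. This is monic of degree
$n\nu$ in $Z$, with coefficients in $\QQ[T,1/\Pi]$. Let $\widetilde G_k$ be a
primitive element of $\ZZ[T][Z]$ that is a $\QQ(T)^\times$-multiple of $G_k$. By
Gauss' lemma it divides $\Nm P(Z-k\theta)$ in $\ZZ[T,Z]$. Thus it has degree
$O(1)$, and Gelfond's inequality shows that its coefficients have size
$B^{O(1)}$. Its leading coefficient in $Z$ cannot vanish at a remaining value of
$t$, since otherwise all of its coefficients would do so.

Suppose first that $\nu\geq 2$, and let $\zeta$ be a root of $P_*$. We can choose
$0\leq k\leq(n\nu)^2$ so that $\zeta+k\theta$ generates $\cK(\zeta)$ over
$\QQ(T)$. Then $\widetilde G_k$ is irreducible over $\QQ(T)$. On the other hand,
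$\widetilde G_k(t,Z)$ has degree $n\nu>n$ and has the root
$\lambda+k\theta_t\in K_t$. It is therefore reducible, and we conclude by
\eqref{eq:hit}.

It remains to deal with the case $P_*=Z-g$, in which $\lambda$ is the
specialisation of $g\in\cK$. If $g$ were algebraic over $\QQ$ of degree less than
$n$, the same would be true of $\lambda$. By rigidity, we may therefore assume
that $g$ is neither zero nor a unit in the integral closure of $\QQ[T]$. Now
$G_0$ is the characteristic polynomial of $g$. Writing
$\widetilde G_0=\sum_{j=0}^nc_j(T)Z^j$, we deduce that one of $c_0,c_n$ is
non-constant, and we denote it by $c$. The $c_j$ have no common root, and so
there is an integer $u\ll 1$ for which
$$
\rho=\Res_T\Bigl(c,\sum_{j=0}^nu^jc_j\Bigr)
$$
is a non-zero integer, of size $B^{O(1)}$.

The polynomial $G_0(t,Z)$ is the characteristic polynomial of $\lambda$. It has
coefficients in $\ZZ_S$ and constant term in $\ZZ_S^\times$. Hence $c(t)$ is
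non-zero and divides every $c_j(t)$ in $\ZZ_S$, so that it also divides $\rho$ in
$\ZZ_S$. In other words, $c(t)$ is a divisor of $\rho$ multiplied by powers of
the primes in $S$. Since $|c(t)|\leq B^{O(1)}$, the divisor bound leaves
$O_\ve(B^\ve)$ possibilities for $c(t)$, each of which arises from $O(1)$ values
of $t$.
\end{proof}

We are now ready to establish Lemma~\ref{l:prog}. We have $L\asymp B^\eta$, with
$\eta=1/(4000ns)$. Put $\gamma=\eta/(5n(n+1))$. If $h(\lambda)\leq\gamma\log B$,
then the minimal polynomial of $\lambda$ over $\ZZ$ has coefficients
$O(B^{n\gamma})$. There are $O(B^{n(n+1)\gamma})=O(L^{1/5})$ such polynomials.
Applying Lemma~\ref{l:curve} to each, we obtain $O_\ve(L^{7/10}B^\ve)$ values of
$t$.

The solutions with $\gamma\log B<h(\lambda)<2C_1\log B$ are covered by $O(1)$
sizes $H$ with $\gamma\log B\leq H\ll\log B$, each having $O(1)$ types. We apply
Lemma~\ref{l:aux} with the constant $b=\lceil C_1/\gamma\rceil$, so that
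$J\geq 1$. The resulting polynomials have degree $O(1)$ and coefficients of size
$B^{O(1)}$, and Lemma~\ref{l:curve} shows that this range contributes
$O_\ve(L^{1/2}B^\ve)$. The remaining solutions are handled by
Lemma~\ref{l:large}. Taking $\ve=\eta/20$, we arrive at Lemma~\ref{l:prog}, and
with it Theorem~\ref{t:family}.

\section{The Fermat equation}\label{s:fermat}

We henceforth take $S=\{2\}$. A number field is \emph{primitive} if its only
proper subfield is $\QQ$. The following result is a special case of the criterion
of Freitas and Siksek.

\begin{lemma}\label{l:FS}
Let $K$ be a primitive admissible field that is not $\{2\}$-exceptional. Then
asymptotic FLT holds over $K$.
\end{lemma}

\begin{proof}
Let $K$ be any totally real field that has odd degree, or that has a prime above
$2$ of residue degree $1$. According to \cite[Thm.~3]{FS}, asymptotic FLT holds
over $K$ if, for every $\{2\}$-exceptional $\lambda\in K$, there is a prime
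$\mathfrak P\mid 2$ such that
$$
\max\{|v_{\mathfrak P}(\lambda)|,|v_{\mathfrak P}(1-\lambda)|\}
\leq 4v_{\mathfrak P}(2),
$$
and such that either $\mathfrak P$ has residue degree $1$, or else
$$
v_{\mathfrak P}(\lambda(1-\lambda))\equiv v_{\mathfrak P}(2)\not\equiv 0\bmod 3.
$$
Under our hypotheses $\lambda$ must be rational, so that
$\lambda\in\{-1,2,\frac12\}$ and $\lambda(1-\lambda)\in\{-2,\frac14\}$. The prime
provided by admissibility therefore has the required properties.
\end{proof}

\subsection{Polynomials of bounded height}

We begin with Theorem~\ref{t:poly}. An irreducible polynomial
$x_0Y^n+\dots+x_n$ of degree $n$ defines the same field as
$$
F(\x,Y)=Y^n+x_1Y^{n-1}+x_0x_2Y^{n-2}+\dots+x_0^{n-1}x_n.
$$
Take $\be=(0,\dots,0,1)\in\ZZ^{n+1}$, so that
$F(\x+T\be,Y)=F(\x,Y)+x_0^{n-1}T$. When $x_0\neq 0$ the associated function field
is $\QQ(\theta)$, and the integral closure of $\QQ[T]$ is the polynomial ring
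$\QQ[\theta]$. Its units are rational numbers, which confirms rigidity. By
Theorem~\ref{t:family}, only $O(B^{n+1-\delta})$ of the polynomials define a
$\{2\}$-exceptional field. Moreover, Cohen's large sieve bound \cite{SDC} shows
that all but $O(B^{n+1/2}\log B)$ of them have Galois group $S_n$, in which case
the field is primitive. The theorem now follows from Lemma~\ref{l:FS}.

\subsection{Fields of bounded discriminant}

The families that parametrise fields by discriminant are homogeneous, and for
these rigidity is nearly automatic. We write $K_\x=\QQ[Y]/(F(\x,Y))$.

\begin{lemma}\label{l:homog}
Let $F$ be as in Theorem~\ref{t:family}. Suppose that
$F(z\x,z^\omega Y)=z^{\omega n}F(\x,Y)$ for a positive integer $\omega$, and that
$F(\be,Y)$ is irreducible for some $\be\in\ZZ^r$. Then there exists $\delta>0$
such that, up to isomorphism, there are $O(B^{r-\delta})$ fields $K_\x$ with
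$|\x|\leq B$ that are $S$-exceptional.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:family}, it suffices to show that $F(\x+T\be,Y)$ is rigid
whenever $K_\x$ is a field that is not isomorphic to $K_\be$. If $\theta$ is a
root of this polynomial, then $\theta/T^\omega$ is a root of $F(\be+\x/T,Y)$,
whose reduction modulo $1/T$ is irreducible. Hence $F(\x+T\be,Y)$ is irreducible,
and its function field has a single place above $T=\infty$, with residue field
$K_\be$. A unit in the integral closure of $\QQ[T]$ has a divisor of degree zero
that is supported at this place. It therefore belongs to the field of constants.
The latter embeds in both $K_\be$ and $K_\x$, and so its degree is less than $n$.
\end{proof}

A cyclic cubic field of discriminant $m^2$ is generated by a root of
$Y^3-3mY-mu$, where $4m=u^2+27v^2$ for suitable $u,v\in\ZZ$, as explained in
\cite[\S6.4.2]{HC}. On doubling the root, we see that every such field with
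$D_K<X$ is defined by
$$
F(u,v,Y)=Y^3-3(u^2+27v^2)Y-2u(u^2+27v^2),
$$
for some $|u|,|v|\leq 2X^{1/4}$. Lemma~\ref{l:homog} applies with $r=2$,
$\omega=1$ and $\be=(1,1)$. Since cyclic cubic fields are primitive and
admissible, Theorem~\ref{t:cyclic} follows from Lemma~\ref{l:FS}.

We next consider \emph{$S_n$-fields}, by which we mean fields of degree $n$ whose
Galois closure has group $S_n$.

\begin{lemma}\label{l:disc}
Let $n\in\{3,4,5\}$. Then asymptotic FLT holds over all but $o(X)$ of the
admissible $S_n$-fields with $D_K<X$.
\end{lemma}

\begin{proof}
We use the parametrisations and counting theorems of Delone--Faddeev, Davenport
and Bhargava \cite{B3,B4q,B4,B5}, which are collected in \cite[\S\S2--3]{BH}. Let
$(r,\omega)$ be $(4,1)$, $(12,2)$ or $(40,5)$, according as $n$ is $3$, $4$ or
$5$. To each $\x\in\ZZ^r$ is attached a commutative ring $\cO_\x$, with
$\ZZ$-basis $1,\alpha_1,\dots,\alpha_{n-1}$ and multiplication table
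$$
\alpha_i\alpha_j=c_{ij}^0(\x)+\sum_{k=1}^{n-1}c_{ij}^k(\x)\alpha_k.
$$
The $c_{ij}^k$ are integral forms, of degree $\omega$ for $k\geq 1$ and of degree
$2\omega$ for $k=0$. Call $\x$ \emph{generic} if $\cO_\x\otimes\QQ$ is an
$S_n$-field. There is a region $\mathcal R\subset\RR^r$ of finite volume, a
finite union of fundamental domains counted with multiplicity, which has the
following properties. Every $S_n$-field with $|D_K|<X$ arises from an integer
point of $X^{1/r}\mathcal R$, and the number of generic integer points in this
dilate is $(\vol(\mathcal R)+o(1))X$. Furthermore, the corresponding asymptotic
formula holds for each of the bounded regions
$\mathcal R\cap\{|\x|\leq C\}$.

Let $\ve>0$. On subtracting the two formulae, we find a constant $C$ such that
all but $(\ve+o(1))X$ of the $S_n$-fields with $|D_K|<X$ take the form
$\cO_\x\otimes\QQ$ with $|\x|\leq B$, where $B=CX^{1/r}$.

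Fix a generic $\be\in\ZZ^r$, together with integers $u_i$ such that
$\sum_iu_i\alpha_i$ generates the field $\cO_\be\otimes\QQ$. Let $F(\x,Y)$ be the
characteristic polynomial of $\sum_iu_i\alpha_i$ in $\cO_\x$. This satisfies the
hypotheses of Lemma~\ref{l:homog}. Its discriminant vanishes at only
$O(B^{r-1})$ integer vectors with $|\x|\leq B$, and for all other vectors we have
$K_\x\cong\cO_\x\otimes\QQ$. Hence the number of $\{2\}$-exceptional
$S_n$-fields with $|D_K|<X$ is at most
$$
(\ve+o(1))X+O(B^{r-1}+B^{r-\delta})=(\ve+o(1))X.
$$
Since $\ve$ is arbitrary and $S_n$-fields are primitive, an application of
Lemma~\ref{l:FS} completes the proof.
\end{proof}

When $n\in\{3,5\}$ every totally real field of degree $n$ is admissible, and only
$o(X)$ fields of degree $n$ with $|D_K|<X$ fail to be $S_n$-fields, by
\cite{Cohn,B5}. Thus Theorem~\ref{t:main} follows from Lemma~\ref{l:disc}.

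When $n=4$ the lemma does not give density one. It leaves aside the imprimitive
fields, as well as those with no prime of residue degree $1$ above $2$. For the
latter, the criterion in \cite{FS} is conditional on the Eichler--Shimura
conjecture for Hilbert modular forms.

\end{document}
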